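\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Volume forms and Calabi--Yau pairs of complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

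\begin{abstract}
Moraga and Y\'a\~nez determined which standard surface fibrations of complexity two over a toric base are of cluster type. We give an elementary proof of their criteria. It uses neither the Minimal Model Program nor any theorem on pairs of complexity zero or one. A comparison of volume forms shows that the cluster type property is decided on the generic fiber. There, a ruling proves one implication and two intersection numbers prove the other. We also recover their classification of cluster type Gorenstein del Pezzo surfaces of Picard rank one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Calabi--Yau pair $(X,B)$ of index one carries a volume form whose divisor is $-B$. The pair is of \emph{cluster type} if this is the invariant form of an algebraic torus that embeds in $X$ outside a subset of codimension two~\cite{EFM24,Mor26}. The distance from $(X,B)$ to a toric pair is measured by the \emph{complexity}
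\[
c(X,B)=\dim X+\rk\Cl(X)-|B|,
\]
where $|B|$ is the number of components of $B$. Brown, McKernan, Svaldi, and Zong proved that complexity zero characterizes toric pairs~\cite{BMSZ18}. Enwright, Li, and Y\'a\~nez proved that complexity one implies cluster type~\cite{ELY25}. This implication fails in complexity two, the case studied by Moraga and Y\'a\~nez in~\cite{MY24}. The purpose of this article is to give short proofs of their main theorems.

\subsection{Del Pezzo surfaces}
A variety is of cluster type if it underlies a cluster type pair. By the work of Gross, Hacking, and Keel, this holds for every smooth projective surface with an anticanonical cycle~\cite[Proposition 1.3]{GHK15}. Singularities impose further conditions, as the following theorem shows.

\begin{theorem}[{\cite[Theorem 1.3]{MY24}}]\label{thm:dP}
A Gorenstein del Pezzo surface $X$ of Picard rank one is of cluster type if and only if all its singularities are of type $A$ and either $\vol(X)>1$ or $|X^{\rm sing}|\leq 3$.
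\end{theorem}

\subsection{Surface fibrations}
In higher dimensions, the central objects of~\cite{MY24} are the \emph{standard models} over toric bases (see Definition~\ref{def:standard}). The two main theorems of that paper treat relative Picard rank two and one. We state and prove them together.

\begin{theorem}[{\cite[Theorems 1.7 and 1.8]{MY24}}]\label{thm:main}
Let $f\colon (X,B)\to (T,B_T)$ be a standard model of relative dimension two, where $(X,B)$ has index one and complexity two. Denote its general fiber by $(F,B_F)$. Then $(X,B)$ is of cluster type if and only if:
\begin{enumerate}
\item the curve $B_F$ has a node,
\item every horizontal component of $B$ has irreducible restriction to $F$, and
\item some component $C$ of $B_F$ has $C^2>0$ if $\rho(X/T)=2$, and $\vol(F)\geq 5$ if $\rho(X/T)=1$.
\end{enumerate}
\end{theorem}

In~\cite{MY24}, sufficiency is proved by running a relative MMP and applying the theorem of~\cite{ELY25}. Necessity uses the relative cluster type theorem of Alves da Silva, Figueroa, and Moraga~\cite[Theorem 3.4]{AFM24}, a theorem on the coregularity of fibers~\cite[Theorem 1.9]{MY24}, and a case analysis of toric models~\cite[Proposition 5.1]{MY24}. We use none of these. Our proof of Theorem~\ref{thm:main} needs only resolution of singularities, residues, and classical surface theory. It starts from the following statement, which holds in any relative dimension and for any complexity.

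\begin{theorem}\label{thm:generic}
Let $(X,B)$ be a Calabi--Yau pair of index one with a crepant fibration $f$ to a toric pair $(T,B_T)$ such that $f^{-1}(B_T)\subseteq B$. Then $(X,B)$ is of cluster type if and only if the generic fiber of $f$ is of cluster type over the function field of $T$.
\end{theorem}

The argument that extends a torus from the generic fiber works over any field of characteristic zero. We apply it twice, first to a ruling of the generic fiber and then to $f$, and this gives sufficiency in Theorem~\ref{thm:main}. For necessity, complexity two means that a torus misses just two divisors of $X\setminus B$. On the generic fiber, some nontrivial character is therefore regular away from the boundary. Such a character cannot exist if (3) fails.

\subsection{Related work}
Several ingredients have precedents. The description of cluster type pairs by volume forms is in~\cite[Definition 2.6]{Mor26}. The forward implication of Theorem~\ref{thm:generic} is a version of~\cite[Theorem 3.4]{AFM24}, proved there with the MMP. The ruling in Lemma~\ref{lem:ruling} is the usual source of toric models~\cite{GHK15}. Over an algebraically closed field it is used in~\cite[proof of Theorem 6.1]{MY24} and in~\cite[Lemma 3.1]{MZ26}. The latter paper, by Moraga and Z\'u\~niga, characterizes complex klt surface pairs of cluster type topologically.

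The character in Lemma~\ref{lem:obstruction} corresponds to the toric fibration in~\cite[Proposition 5.1]{MY24}; our estimate replaces the case analysis that follows it there. Excess vanishing along a log canonical place is also the obstruction used for Fano threefolds of genus seven in~\cite[Lemma 1.6]{AFMY26}. That paper contains a sufficient criterion for del Pezzo fibrations as well, again deduced from~\cite{ELY25}. Finally, the sign argument in Proposition~\ref{prop:nodes} is in the spirit of the relation between index and orientability in~\cite{FMM25}.

\section{Preliminaries}

The theorems above are stated over an algebraically closed field $\kk$ of characteristic zero. To handle generic fibers, we set up the definitions over an arbitrary field $k$ of characteristic zero. Varieties are geometrically integral, and tori are split. Prime divisors on birational models are identified when they define the same valuation.

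\subsection{Volume forms}
A \emph{Calabi--Yau pair of index one} is a projective log canonical pair $(X,B)$ with $K_X+B\sim 0$. Its \emph{volume form} is the rational top form $\omega$, unique up to $k^*$, with $\dv(\omega)=-B$. Log canonicity says that $\omega$ has at most a simple pole along every divisor over $X$. The divisors along which it has a pole are the \emph{log canonical places}. A birational map of such pairs is crepant exactly when it preserves the volume forms up to a constant.

Let $n=\dim X$. For nonzero rational functions $x=(x_1,\dots,x_n)$, we put
\[
\Omega_x=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
\]
Let $Q$ be a prime divisor. Writing each $x_i$ as a unit times a power of a uniformizer of $Q$, we get
\begin{equation}\label{eq:dlog}
\ord_Q\Omega_x\geq -1,\quad\text{and}\quad \ord_Q\Omega_x\geq 0\ \text{ if all the $x_i$ are units along $Q$.}
\end{equation}

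On a smooth surface with reduced nodal boundary, the exceptional log canonical places are obtained by repeatedly blowing up nodes. Hence they are monomial valuations in local equations of the two branches at a node. In particular, the divisors over $\G_m^2$ along which the invariant form has a pole are exactly the toric divisors. Each of these is a curve that is rational over $k$.

\subsection{Charts}
The following is the definition of cluster type pairs~\cite[Definition 2.6]{MY24}, written in coordinates.

\begin{definition}
A \emph{chart} of $(X,B)$ is a tuple $x=(x_1,\dots,x_n)$ such that $k(X)=k(x)$, we have $\Omega_x\in k^*\omega$, and every prime divisor of the torus $\G_x=\operatorname{Spec}k[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a divisor on $X$. The pair is of \emph{cluster type} if it has a chart. The chart \emph{misses} those prime divisors of $X\setminus B$ that are not divisors on $\G_x$.
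\end{definition}

These notions depend only on $\omega$ and on the set of prime divisors of $X\setminus B$. Thus, they are unchanged by extracting or contracting log canonical places.

\begin{lemma}\label{lem:count}
A chart misses exactly $c(X,B)$ divisors.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the finite set formed by the missed divisors and the components of $B$. The ring $k[x^{\pm1}]$ is factorial and its units are the scalar multiples of monomials. Taking divisors of monomials therefore gives an exact sequence $0\to\zz^n\to\zz^{\mathcal D}\to\Cl(X)\to 0$. So $|\mathcal D|=n+\rk\Cl(X)$.
\end{proof}

\subsection{Fibrations over toric pairs}
Throughout, $T$ is a projective toric variety with toric boundary $B_T$, torus coordinates $t=(t_1,\dots,t_m)$, and function field $K$. A \emph{fibration} is a projective morphism $f\colon X\to T$ with $f_*\oo_X=\oo_T$. Its generic fiber $(X_K,B_K)$ is a Calabi--Yau pair of index one over $K$, whose volume form $\omega_K$ is defined by $\omega=\omega_K\wedge\Omega_t$.

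The fibration is \emph{crepant} if the canonical bundle formula induces the pair $(T,B_T)$. We only use that the discriminant is then supported on $B_T$, which means the following for prime divisors $P\subset T$:
\begin{equation}\label{eq:crepant}
\text{if $P\not\subset B_T$, then $(X,B+f^*P)$ is log canonical over the generic point of $P$.}
\end{equation}
In particular, every prime divisor of $X$ dominating such a $P$ has multiplicity one in $f^*P$ and is not contained in $B$.

\begin{definition}\label{def:standard}
A crepant fibration $f\colon(X,B)\to(T,B_T)$ is a \emph{standard model} if:
\begin{enumerate}
\item[(i)] $f^{-1}(B_T)\subseteq B$,
\item[(ii)] $f$ has no degenerate divisors, i.e., $Q\mapsto f(Q)$ is a bijection from the vertical prime divisors of $X$ to the prime divisors of $T$,
\item[(iii)] $\rho(X/T)\leq\dim X-\dim T$, and
\item[(iv)] the general fiber $F$ is smooth along $B_F=B|_F$.
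\end{enumerate}
\end{definition}

As in the computations of~\cite{MY24}, the relative Picard rank counts Weil divisor classes: $\rho(X/T)=\rk\Cl(X)-\rk\Cl(T)$. See also Remark~\ref{rem:rank}.

\subsection{Anticanonical cycles}
A \emph{cycle} of length one is a rational curve whose only singularity is one node. A cycle of length $\ell\geq2$ is a nodal curve with $\ell$ smooth rational components whose dual graph is a circle. A curve over $k$ is a \emph{split cycle} if it is a cycle over $\bar k$ and all its components and nodes are defined over $k$.

\begin{lemma}\label{lem:cycle}
Let $(S,D)$ be a Calabi--Yau surface pair of index one over an algebraically closed field, with $D\subset S^{\rm sm}$. Each connected component of $D$ is a smooth curve of genus one or a cycle. If $D$ has a node, then $D$ is a cycle, $H^1(S,\oo_S)=0$, and every log canonical place has its center in $D$.
\end{lemma}

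\begin{proof}
The curve $D$ is nodal by log canonicity and has trivial dualizing sheaf by adjunction. This gives the first claim.

Assume that $D$ has a node, so that it contains a cycle. On the minimal resolution $Y$ of $S$, the divisor $D_Y=-\dv(\omega)$ is effective, and it is the disjoint union of $D$ and some exceptional curves. As $-K_Y\sim D_Y>0$, the surface $Y$ is birationally ruled. If it were irrational, then the cycle would lie in a fiber of its ruling over a curve of positive genus. This is impossible, since these fibers are trees of smooth curves. So $H^1(Y,\oo_Y)=0$, and hence $H^1(S,\oo_S)=0$. By duality $H^1(Y,\oo_Y(-D_Y))=0$. Thus $D_Y$ is connected, and $D_Y=D$.
\end{proof}

\section{Reduction to the generic fiber}

In this section, we prove Theorem~\ref{thm:generic}. We fix a Calabi--Yau pair $(X,B)$ of index one over $k$ and a fibration $f\colon X\to T$. First, we restrict charts to the generic fiber.

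\begin{proposition}\label{prop:restrict}
Assume that $f^{-1}(B_T)\subseteq B$. If $(X,B)$ has a chart, then $(X_K,B_K)$ has a chart that misses at most $c(X,B)$ divisors.
\end{proposition}

\begin{proof}
Let $x$ be a chart. The functions $t_j$ are units on $X\setminus B$, hence on $\G_x$. So they are scalar multiples of monomials in $x$. Their exponents are linearly independent, and they span a saturated sublattice of $\zz^n$ because $K$ is algebraically closed in $k(X)$. After a monomial change of coordinates and a rescaling, we may thus assume that $x=(y,t)$. The prime divisors of $\operatorname{Spec}K[y^{\pm1}]$ and of $X_K$ are the horizontal prime divisors of $\G_x$ and of $X$, respectively. Hence $y$ is a chart of $(X_K,B_K)$, and the bound follows from Lemma~\ref{lem:count}.
\end{proof}

Next, we extend charts from the generic fiber.

\begin{proposition}\label{prop:extend}
Assume that every prime divisor $P\subset T$ is dominated by a prime divisor $Q_P\subset X$ such that:
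\begin{enumerate}
\item[(a)] $Q_P\subset B$ if $P\subset B_T$, and
\item[(b)] $Q_P$ has multiplicity one in $f^*P$ if $P\not\subset B_T$.
\end{enumerate}
If $(X_K,B_K)$ has a chart, then so does $(X,B)$.
\end{proposition}

\begin{proof}
Let $y=(y_1,\dots,y_d)$ be a chart of $(X_K,B_K)$. It remains a chart when we multiply the $y_i$ by elements of $K^*$. The divisor $\sum_{P\not\subset B_T}\ord_{Q_P}(y_i)P$ is principal on $\G_t$. So by (b), we may assume that each $y_i$ is a unit along $Q_P$ for every $P\not\subset B_T$. We claim that $x=(y,t)$ is a chart of $(X,B)$.

We have $\Omega_x=h\omega$ for some $h\in K^*$. By~\eqref{eq:dlog},
\begin{align*}
\ord_{Q_P}\Omega_x&\geq -1=\ord_{Q_P}\omega &&\text{if } P\subset B_T,\\
\ord_{Q_P}\Omega_x&\geq 0\geq\ord_{Q_P}\omega &&\text{if } P\not\subset B_T.
\end{align*}
Thus $h$ has no poles on $T$. Hence $h\in k^*$, and all these inequalities are equalities.

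The horizontal prime divisors of $\G_x$ appear on $X$ because $y$ is a chart. The others are $\G_m^d\times (P\cap\G_t)$ with $P\not\subset B_T$. At the generic point of $Q_P$, the birational map $x\colon X\dashrightarrow\G_x$ is defined, and it is \'etale since $\ord_{Q_P}\Omega_x=0$. So it is a local isomorphism there, and it identifies $Q_P$ with $\G_m^d\times (P\cap\G_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Apply Propositions~\ref{prop:restrict} and~\ref{prop:extend}. Condition (a) follows from $f^{-1}(B_T)\subseteq B$, and condition (b) follows from~\eqref{eq:crepant}.
\end{proof}

\section{Rationality of the nodes}

In this section, we show that over a toric base the monodromy cannot exchange the two nodes on a boundary curve. The reason is that the residues at the nodes are opposite constants. Here the ground field must be algebraically closed.

\begin{proposition}\label{prop:nodes}
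Let $f\colon(X,B)\to(T,B_T)$ be a crepant fibration of relative dimension two over $\kk$, where $(X,B)$ has index one. Let $C$ be the normalization of a geometrically irreducible component of $B_K$, and let $\eta$ be the residue of $\omega_K$ on $C$. If $\eta$ has exactly two poles over $\bar K$, both simple, then they are defined over $K$.
\end{proposition}

\begin{proof}
Otherwise, the poles form one closed point $q\in C$ whose residue field $L$ is quadratic over $K$. The residue $\lambda\in L^*$ of $\eta$ at $q$ has trace zero by the residue theorem. So $\lambda\notin K$ and $\lambda^2\in K$. We show that $\lambda^2$ has no pole along any prime divisor $P\subset T$. Then $\lambda^2\in\kk$, so $\lambda\in\kk$, which is a contradiction.

Let $s=1$ if $P\subset B_T$, and let $s$ be a local equation of $P$ otherwise. The form $\tau=\Omega_t/s$ has a simple pole along $P$. We work over a small neighborhood of the generic point of $P$. By~\eqref{eq:crepant} and the log canonicity of $(X,B)$, the form $\omega/s=\omega_K\wedge\tau$ has at most simple poles on a log resolution, where its divisor has simple normal crossings. Both properties pass to residues along polar components. Take the residue along the component with generic fiber $C$, and then along the closure $W$ of $q$. We find that $\lambda\cdot\tau|_W$ has at most simple poles on $W$.

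The morphism from $W$ to the base is proper, surjective, and generically finite, so some prime divisor $P'\subset W$ dominates $P$. If $e$ is its ramification index, then $\ord_{P'}(\tau|_W)=-e+(e-1)=-1$. Therefore $\ord_{P'}\lambda\geq0$, and so $\ord_P\lambda^2\geq0$.
\end{proof}

\section{Cluster type surface fibrations}

In this section, we prove Theorem~\ref{thm:main}. We need one construction and one obstruction. In both, $(S,D)$ is a Calabi--Yau surface pair of index one over $k$, and $D\subset S^{\rm sm}$ is a split cycle of length $\ell\geq2$.

\begin{lemma}\label{lem:ruling}
Let $C$ be a component of $D$. If $C^2>0$, or if $C^2=0$ and $\ell\geq3$, then $(S,D)$ has a chart.
\end{lemma}

\begin{proof}
Blowing up nodes on $C$, we reach $C^2=0$ and $\ell\geq3$. Blowing up a node outside $C$, we reach $\ell\geq4$. By Lemma~\ref{lem:cycle}, we have $H^1(S,\oo_S)=0$. So the sequence
\[
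0\to\oo_S\to\oo_S(C)\to\oo_C\to0
\]
shows that $C$ is a fiber of a morphism $\pi\colon S\to\pp^1_k$. As $C\simeq\pp^1_k$, this is a fibration whose generic fiber has genus zero. The two components adjacent to $C$ are sections. Hence the generic fiber of the pair is $(\pp^1,\{0\}+\{\infty\})$, which has a chart.

The remaining $\ell-3$ components form a chain disjoint from $C$. We may assume that $\pi$ maps this chain to $0$ and $C$ to $\infty$. This gives condition (a) of Proposition~\ref{prop:extend}. Since $\pi$ has a section contained in $S^{\rm sm}$, every fiber has a component of multiplicity one. This gives condition (b), and the proposition applies.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Assume that $D=C_1+C_2$ has length two. If $(S,D)$ has a chart $y$ that misses at most two divisors, then $C_1^2>0$ or $C_2^2>0$.
\end{lemma}

\begin{proof}
Each missed divisor $E$ gives a linear form $u\mapsto\ord_E(y^u)$ on $\zz^2$. Any two linear forms are both nonnegative at some $u\neq0$: take $u$ in the kernel of the first, and change its sign if needed. So some nonconstant monomial $g=y^u$ is regular on $S\setminus D$. Choose a toric divisorial valuation $v$ with $v(g)>0$. It is a log canonical place of $(S,D)$.

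We now extend scalars to $\bar k$ and suppose that $C_1^2\leq0$ and $C_2^2\leq0$. Write
\[
\dv(g)=Z-a_1C_1-a_2C_2,
\]
where $Z$ is effective and contains neither $C_1$ nor $C_2$. Since $C_1\cdot C_2=2$, we have
\[
0\leq Z\cdot C_1=a_1C_1^2+2a_2
\qquad\text{and}\qquad
0\leq Z\cdot C_2=2a_1+a_2C_2^2 .
\]
As $g$ has a pole, one of the $a_i$ is positive. These inequalities then show that the other is nonnegative. Therefore
\begin{equation}\label{eq:bounds}
Z\cdot C_1\leq 2a_2\qquad\text{and}\qquad Z\cdot C_2\leq 2a_1.
\end{equation}

By Lemma~\ref{lem:cycle}, the center of $v$ lies in $D$. So $v$ is monomial, with weights $w_1,w_2\geq0$, in local equations $z_1,z_2$ of $C_1,C_2$ at one of the nodes. (A weight is zero when $v$ is a component of $D$.) At this node, $h=z_1^{a_1}z_2^{a_2}g$ is a local equation of $Z$. By~\eqref{eq:bounds}, its power series contains a monomial $z_1^i$ with $i\leq2a_1$ and a monomial $z_2^j$ with $j\leq2a_2$. Hence
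\[
v(h)\leq\min\{2a_1w_1,\,2a_2w_2\}\leq a_1w_1+a_2w_2.
\]
This says that $v(g)\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be the number of horizontal components of $B$. By~\eqref{eq:crepant} and Definition~\ref{def:standard}, the number of vertical components is $|B_T|=\dim T+\rk\Cl(T)$. Thus $2=c(X,B)=2+\rho(X/T)-r$, so $r=\rho(X/T)\in\{1,2\}$.

Let $(S,D)=(X_K,B_K)$. We have $D\subset S^{\rm sm}$, and conditions (1)--(3) can be checked on the geometric generic fiber $(S_{\bar K},D_{\bar K})$.

If $(X,B)$ is of cluster type, then $(S,D)$ has a chart by Proposition~\ref{prop:restrict}. The components of $D$ are toric divisors for this chart, so they are geometrically irreducible rational curves. This gives (2), and (1) follows from Lemma~\ref{lem:cycle}. Hence we may assume (1) and (2) in proving both implications.

By Lemma~\ref{lem:cycle}, the curve $D_{\bar K}$ is then a cycle of length $r$. If $r=2$, we put $(S',C_1+C_2)=(S,D)$. If $r=1$, then the unique node is a $K$-point. Blowing it up, we get a pair $(S',C_1+C_2)$ with $C_1^2=K_F^2-4$ and $C_2^2=-1$. In either case, condition (3) says that $C_1^2>0$ or $C_2^2>0$. The two points of $C_1\cap C_2$ are the poles of the residue of $\omega_K$ on $C_1$. So $C_1+C_2$ is a split cycle by Proposition~\ref{prop:nodes}.

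If (3) holds, then $(S',C_1+C_2)$ has a chart by Lemma~\ref{lem:ruling}. So does $(S,D)$, and $(X,B)$ is of cluster type by Theorem~\ref{thm:generic}. Conversely, if $(X,B)$ is of cluster type, then Proposition~\ref{prop:restrict} gives a chart of $(S,D)$, hence of $(S',C_1+C_2)$, that misses at most two divisors. Then (3) holds by Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{remark}\label{rem:rank}
For $\qq$-factorial $X$ and $T$, one may equally read $\rho(X/T)$ as $\dim N^1(X/T)$. Indeed, $r=\rk\Cl(X)-\rk\Cl(T)$ is still positive, so each side of the equivalence implies (1) as above. Then $H^1(S,\oo_S)=0$, so a divisor that is numerically trivial over $T$ is torsion on $S$. It is thus $\qq$-linearly equivalent to a vertical $\qq$-divisor, which is a pull-back because there are no degenerate divisors. Hence the two ranks agree.
\end{remark}

\section{Gorenstein del Pezzo surfaces of rank one}

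In this section, we work over $\kk$ and prove Theorem~\ref{thm:dP}. Let $X$ be a Gorenstein del Pezzo surface and let $d=\vol(X)=K_X^2$. We use two classical results.

First, by~\cite{HW81}, either $X$ is a cone over an elliptic curve or it is rational with Du Val singularities. Such a cone satisfies neither side of Theorem~\ref{thm:dP}, so we assume the latter. Again by~\cite{HW81}, the divisor $-K_X$ is very ample if $d\geq3$. It defines a double cover of $\pp^2$ branched along a reduced quartic if $d=2$. If $d=1$, then $X$ is a sextic $w^2=z^3+a(s,t)z+b(s,t)$ in $\pp(1,1,2,3)$.

Second, by~\cite{MZ88}, if $\rho(X)=1$, all singularities are of type $A$, and $d\leq2$, then the singularity type is one of the following:
\begin{equation}\label{eq:list}
\begin{array}{ll}
d=2: & A_7,\ \ A_2+A_5,\ \ A_1+2A_3;\\[2pt]
d=1: & A_8,\ \ A_1+A_7,\ \ 2A_4,\ \ A_1+A_2+A_5,\ \ 2A_1+2A_3,\ \ 4A_2.
\end{array}
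\end{equation}

The next lemma is due to Enwright, Figueroa, and Moraga~\cite[Proposition 5.1 and Theorem 1.13]{EFM24}. We include a proof.

\begin{lemma}\label{lem:sing}
If $(X,B)$ is of cluster type, then $X$ has at most $\rho(X)+2$ singular points, all of type $A$.
\end{lemma}

\begin{proof}
Let $x$ be a chart, and compactify $\G_x$ to $\pp^2$. The three coordinate lines are log canonical places. Starting from the minimal resolution of $X$ and blowing up nodes of the boundary, we get a smooth surface $Y$ on which they appear. The divisor $B_Y=-\dv(\omega)$ on $Y$ is the reduced preimage of $B$.

Every curve of $\pp^2$ appears on $Y$, so $Y\dashrightarrow\pp^2$ is a morphism. It is a sequence of point blow-ups, each centered on the boundary because $\omega$ has no zeros on $Y$. By induction on these blow-ups, $\Delta=Y\setminus\G_x$ consists of the cycle $B_Y$ and disjoint chains, each attached by one end to a smooth point of $B_Y$. Orient the cycle, and orient each chain towards the cycle.

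The fiber $Y_p$ over a singular point $p\in X$ lies in $\Delta$. It is a proper connected subcurve of $B_Y$ if $p\in B$, and it is disjoint from $B_Y$ otherwise. In both cases it is a chain, so $p$ is of type $A$. The component that follows $Y_p$ in the cycle, or in the chain containing $Y_p$, is not contracted on $X$, and it determines $p$. By Lemma~\ref{lem:count}, exactly $|B|+c(X,B)=\rho(X)+2$ components of $\Delta$ are not contracted on $X$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $p\in X$ be an $A_n$ point, with $n\geq3$ if $d=1$. Then some $B\in|-K_X|$ has a node at $p$ and is smooth elsewhere.
\end{lemma}

\begin{proof}
The quadratic part of an equation of $X$ at $p$ has rank at least two. If $d\geq3$, then a general hyperplane section through $p$ therefore has a node at $p$, and it is smooth elsewhere by Bertini's theorem. If $d=2$, then the branch quartic has multiplicity two at the image of $p$, and we take the preimage of a general line through this point.

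If $d=1$, let $B$ be the member of $|-K_X|$ through $p$, say $B=\{t=0\}$. It is a Weierstrass cubic, so its only singularity is a node or a cusp at $p$. In the case of a cusp, the equation of $X$ at $p$ has the form
\[
w^2=z^3+\alpha tz+\beta t^2 \mod (t^2z,\,t^3).
\]
This is an $A_1$ point if $\alpha\neq0$, an $A_2$ point if $\alpha=0\neq\beta$, and not of type $A$ otherwise. Since $n\geq3$, the point is a node of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dP}]
Necessity follows from Lemma~\ref{lem:sing}. For sufficiency, we may assume that $X$ is singular, since otherwise $X\simeq\pp^2$. By the hypothesis and~\eqref{eq:list}, there is an $A_n$ point $p$ with $n\geq2$ if $d=2$, and with $n\geq4$ if $d=1$.

Take $B$ as in Lemma~\ref{lem:boundary}. Since $B$ is Cartier, it contains no other singular point of $X$. At $p$, the surface is the total space of a deformation of the node of $B$. So, formally, $X=\{z_1z_2=t^{n+1}\}$ and $B=\{t=0\}$. Hence $(X,B)$ is a Calabi--Yau pair of index one, and the minimal resolution of $p$ extracts only log canonical places. By Lemma~\ref{lem:cycle}, the new boundary is a cycle $B'+R_1+\dots+R_n$, where $B'$ is the strict transform of $B$. We have $R_i^2=-2$ and $B'^2=d-2$.

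If $d\geq2$, then Lemma~\ref{lem:ruling} applies with $C=B'$. If $d=1$, then we contract $B'$ and afterwards $R_1$. This gives a cycle of length $n-1\geq3$ in the smooth locus in which $R_n^2=0$, and Lemma~\ref{lem:ruling} applies with $C=R_n$.
\end{proof}

\section{Examples and a question}

In this section, we show why Proposition~\ref{prop:nodes} and the bound on the complexity are needed.

\begin{example}
Over $K=\kk(t)$, consider $\pp^2$ with the boundary $\{z=0\}+\{x^2-ty^2=z^2\}$. Both components are geometrically irreducible and have positive self-intersection, but the two nodes are conjugate. Blowing them up gives a log canonical place that is not geometrically irreducible, so the pair has no chart. Thus Lemma~\ref{lem:ruling} fails for cycles that are not split.
\end{example}

\begin{example}
A smooth cubic surface with an irreducible nodal hyperplane section is of cluster type by~\cite[Proposition 1.3]{GHK15}, although its volume is $3$. The pair has complexity $8$, so each chart misses eight curves. Blowing up the node, we see that Lemma~\ref{lem:obstruction} fails without the bound on the number of missed divisors.
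\end{example}

Theorem~\ref{thm:generic} and Proposition~\ref{prop:nodes} do not involve the complexity. However, three linear forms on $\zz^2$ need not be simultaneously nonnegative at any nonzero vector, so the proof of Lemma~\ref{lem:obstruction} stops at complexity two.

\begin{question}
Is there a numerical criterion like Theorem~\ref{thm:main} for surface fibrations of complexity three over toric pairs?
\end{question}

\end{document}
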